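\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb E}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cH}{\mathcal H}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cB}{\mathcal B}
\newcommand{\fa}{\mathfrak a}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[A two-sided large sieve inequality]{A two-sided large sieve inequality of Elliott--Montgomery--Vaughan type for Maass forms on $GL(n,\mathbb R)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
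We determine, up to constants independent of their order, the moments that occur in the large sieve inequality of Elliott--Montgomery--Vaughan type for Maass forms on $GL(n,\R)$. The result holds in an explicit range, without harmonic weights, and even in spectral windows of bounded radius. We give two applications.
\end{abstract}
\maketitle

\section{Introduction}

Elliott \cite{El} and Montgomery and Vaughan \cite{MV} bounded high moments of character sums over primes, uniformly in the order of the moment. Lau and Wu \cite{LWu} carried such inequalities, said to be of EMV type, over to holomorphic cusp forms. After work of Wang for $n=2$ and of Xiao and Xu for $n=3$, Lau, Ng, Royer and Wang \cite{LNRW} obtained one for Maass forms on $GL(n,\R)$ from the equidistribution theorem of Matz and Templier \cite{MT}.

Let $\phi$ run over an orthogonal basis of Hecke--Maass cusp forms for $SL(n,\Z)$. Write $\mu_\phi$ for the Langlands parameter, defined up to permutation, and $A_\phi(m)$ for the Fourier coefficients, where $m\in\mathbb N^{n-1}$ and $A_\phi(1,\dots,1)=1$. Put $\fa^*=\{x\in\R^n:\sum x_i=0\}$ and
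\[
\cH_t=\{\phi:\mu_\phi\in i\fa^*,\ \|\mu_\phi\|\le t\},\qquad d_0=\tfrac12n(n-1),\qquad d=d_0+n-1.
\]
For $\kappa\in\mathbb N_0^{n-1}$, the coefficient $A_\phi(p^\kappa)=A_\phi(p^{\kappa_1},\dots,p^{\kappa_{n-1}})$ is the Schur polynomial $S_\kappa$ evaluated at the Satake parameter $\alpha_\phi(p)$. Theorem 1.1 of \cite{LNRW} states that, for $\kappa\neq0$, $|b_p|\le B$ and $2\le P<Q\le2P$,
\begin{multline}\label{old}
\frac1{|\cH_t|}\sum_{\phi\in\cH_t}\Big|\sum_{P<p\le Q}b_p\frac{A_\phi(p^\kappa)}p\Big|^{2j}\\
\ll t^{-1/2}\Big(\frac{BC_\kappa Q^{L\|\kappa\|}}{\log P}\Big)^{2j}
+\Big(\frac{(BC_\kappa)^2j}{P\log P}\Big)^j\Big\{1+\Big(\frac{40j\log P}P\Big)^{j/3}\Big\}.
\end{multline}
Here $\|\kappa\|=\sum(n-i)\kappa_i$, the constant $C_\kappa$ is explicit, and $L$ is unspecified. The first term saves nothing once $Q^j>t^{1/(4L\|\kappa\|)}$.

In this paper we find the true order of magnitude of these moments, for arbitrary coefficients, in an explicit range that grows with $n$. There are two difficulties. Long sums are best handled by Poincar\'e series, but these introduce the weight $1/L(1,\operatorname{Ad}\phi)$. Removing it by Li's bound \cite{Li} costs a factor $\exp(C\log t/\log\log t)$, which is as large as the whole saving in the applications of \eqref{old}. Secondly, a lower bound does not allow us to discard the Eisenstein series by positivity.

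Our result holds in very small families. Fix $\theta>0$, and let $\nu\in i\fa^*$ satisfy $\|\nu\|\le t$ and $|\nu_i-\nu_l|\ge\theta t$ for $i\ne l$. The \emph{window} $\cH(\nu)$ is the set of $\phi$ such that some permutation of $\mu_\phi$ lies within distance $r_0$ of $\nu$. Here $r_0=r_0(n,\theta)$ is a sufficiently large constant. We shall see that $|\cH(\nu)|\asymp t^{d_0}$, while $|\cH_t|\asymp t^d$.

Let $dX$ be the Haar probability measure on $SU(n)$, and let $x_1,\dots,x_n$ be the eigenvalues of $X$. We write $\E$ for the expectation over independent $X_p\in SU(n)$ distributed according to the $p$-adic Plancherel measures
\[
d\mu_p=\prod_{i=2}^n\frac{1-p^{-i}}{1-p^{-1}}\prod_{i\ne l}\Big(1-\frac{x_i\bar x_l}p\Big)^{-1}dX.
\]
Finally put $\|\kappa\|_k=\sum_i\min(i,k,n-i)\kappa_i$ and
\[
\sigma(\kappa)=\min_{1\le k\le n/2}\frac{k(n-k)}{\|\kappa\|_k},\qquad
\sigma^+(\kappa)=\min_{1\le k\le n/2}\frac{k(n-k+1)}{\|\kappa\|_k}.
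\]
For $\kappa=(1,0,\dots,0)$ these numbers are $n-1$ and $n$.

\begin{theorem}\label{main}
Let $n\ge2$, $0<\eps<1/2$ and $t\ge t_0(n,\theta,\eps)$. Let $\cF$ be $\cH_t$ or a window $\cH(\nu)$. Then
\begin{equation}\label{emv}
\frac1{|\cF|}\sum_{\phi\in\cF}\Big|\sum_{p\le Q}b_pA_\phi(p^\kappa)\Big|^{2j}\asymp\E\Big|\sum_{p\le Q}b_pS_\kappa(X_p)\Big|^{2j}
\end{equation}
for all $\kappa\ne0$, all complex numbers $b_p$ and all integers $j\ge1$ with
\[
Q^j\le t^{(1-\eps)\sigma(\kappa)}.
\]
For $\cF=\cH_t$ the upper bound holds for $Q^j\le t^{(1-\eps)\sigma^+(\kappa)}$. The implied constants depend only on $n$, $\theta$ and $\eps$.
\end{theorem}

In the setting of \eqref{old} this gives the following bound for every $j$.

\begin{corollary}\label{cor}
Let $d_\kappa=S_\kappa(1,\dots,1)$. There is $C=C(n)$ such that, for $t\ge t_0(n,\eps)$, the left side of \eqref{old} is
\[
\ll_{n,\eps}\Big(1+t^{-d}Q^{(1+\eps)jd/\sigma^+(\kappa)}\Big)\Big(\frac{Cd_\kappa^2B^2\min(j,P/\log P)}{P\log P}\Big)^j.
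\]
\end{corollary}

We deduce Theorem \ref{main} from a result on general linear forms. For $m=\prod_pp^{\kappa(p)}\in\mathbb N^{n-1}$ put $S_m=\prod_pS_{\kappa(p)}(X_p)$. A \emph{Hecke polynomial} is a finite sum $D=\sum z_mS_m$, and its value at $\phi$ is $D(\phi)=\sum z_mA_\phi(m)$. For $1\le k<n$ define
\[
\omega_k(m)=\prod_im_i^{\min(i,k)-ik/n},\qquad M_k(D)=\max_{z_m\ne0}\omega_k(m),
\]
and $N_k(D)=M_k(D)M_{n-k}(D)$. If $D$ is supported on the indices $(m,1,\dots,1)$ with $m\le N$, then $N_k(D)\le N$ for all $k$.

\begin{theorem}\label{general}
Let $n,\eps,t,\cF$ be as in Theorem \ref{main}.

{\rm(i)} If $N_k(D)\le t^{k(n-k)-\eps}$ for $1\le k\le n/2$, then
\begin{equation}\label{frame}
\frac1{|\cF|}\sum_{\phi\in\cF}|D(\phi)|^2\asymp_{n,\theta,\eps}\E|D|^2.
\end{equation}

{\rm(ii)} For $\cF=\cH_t$, the upper bound holds if $N_k(D)\le t^{k(n-k+1)-\eps}$ for $1\le k\le n/2$.

{\rm(iii)} For $\cF=\cH(\nu)$, there is $D\neq0$ supported on the indices $(m,1,\dots,1)$ with $m\le t^{n-1+2\eps}$ for which the left side of \eqref{frame} exceeds $t^{\eps/3}\E|D|^2$.
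\end{theorem}

\begin{remark}
The earlier results that we know of are upper bounds. For $n=3$ and the coefficients $A_\phi(m,1)$ with $m\le N$, Blomer and Buttcane \cite{BB} obtain the expected bound, up to $t^\eps$, when $N\le t^3$ for regular boxes of side $\asymp t$ and when $N\le t$ for windows. Theorem \ref{general} extends the latter range to $N\le t^{2-\eps}$. The large sieves of Blomer \cite{Bl}, Jana \cite{Ja} and Blomer and Thorner \cite{BT} on $GL(n)$ carry harmonic weights and concern families of growing level or families ordered by conductor. Those of \cite{Yo,TZ,PT} are sharp only for sums longer than the size of the family.
\end{remark}

\begin{remark}
By {\rm(iii)}, the exponent $n-1$ for $k=1$ in {\rm(i)} is best possible for windows. We do not know whether the ranges are optimal for the special polynomials in \eqref{emv}. Without any restriction on $j$, the upper bound in \eqref{emv} would imply the Ramanujan conjecture.
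\end{remark}

Our applications use both halves of \eqref{frame}. Write $\log_2t=\log\log t$. The first application concerns signs. By \cite[Theorem 1.3]{LNRW}, prescribing the signs of $\re A_\phi(p^\kappa)$ for $\delta\log t<p\le2\delta\log t$ leaves a proportion $O(\exp(-c\log t/\log_2t))$ of $\cH_t$. For small $\delta$ this is sharp, apart from the value of $c$.

\begin{theorem}\label{signs}
Let $\kappa\ne0$. There are $c,C>0$ such that, for large $t$, for $\cF=\cH_t$ or $\cH(\nu)$, and for any signs $\eps_p=\pm1$, at least $|\cF|\exp(-C\log t/\log_2t)$ forms $\phi\in\cF$ satisfy
\[
\eps_p\re A_\phi(p^\kappa)>0\qquad\text{for all }p\le c\log t.
\]
\end{theorem}

\begin{remark}
For holomorphic forms of weight $k$, compare \cite{KLSW}, where the signs are controlled up to about $\sqrt{\log k}$.
\end{remark}

The second application concerns $L(1,\phi)$. Let $\zeta^+=1$, and let $\zeta^-$ be an $n$th root of unity of least real part. Put $A_n^\pm=n|\re\zeta^\pm|$, and define $B_n^\pm$ through the extremal Euler products
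\[
\prod_{p\le y}|1-\zeta^\pm/p|^{\mp n}\sim(B_n^\pm\log y)^{A_n^\pm}.
\]
Thus $B_n^+=e^\gamma$. The Montgomery--Vaughan conjecture, as formulated in \cite{LNRW}, predicts that $|L(1,\phi)|^{\pm1}\ge(B_n^\pm\log_2t)^{A_n^\pm}$ for a proportion of $\cH_t$ between $\exp(-C\log t/\log_2t)$ and $\exp(-c\log t/\log_2t)$. Lau and Wang \cite{LWa} reached this threshold up to a factor $1+o(1)$, with the proportion $\exp(-\log t/(\log_2t)^{3+o(1)})$.

\begin{theorem}\label{extreme}
There is $C>0$ such that, for large $t$, for $\cF=\cH_t$ or $\cH(\nu)$, and for each sign, at least $|\cF|\exp(-C\log t/\log_2t)$ forms $\phi\in\cF$ satisfy
\[
|L(1,\phi)|^{\pm1}\ge\big(B_n^\pm(\log_2t-2)\big)^{A_n^\pm}.
\]
\end{theorem}

This is the conjectured lower bound with $\log_2t-2$ in place of $\log_2t$. The shift does not depend on $n$, but we have not been able to remove it.

\section{Preliminaries}

Implied constants may depend on $n$, $\theta$ and $\eps$, and $t$ is large. We use freely the bounds $|\alpha_{\phi,i}(p)|\le p^{1/2}$ and $|\re\mu_{\phi,i}|<1/2$ of Jacquet and Shalika. By unitarity, $-\bar\mu_\phi$ is a permutation of $\mu_\phi$. In a window the coordinates of $\mu_\phi$ have distinct imaginary parts, so $\cH(\nu)\subset\cH_{2t}$.

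\subsection*{Hecke polynomials}
The $S_m$ are orthonormal for the Haar measure $dX$ on $\mathcal X=\prod_pSU(n)$. We write $\|D\|$ and $\langle D,D'\rangle$ for the corresponding norm and inner product. The map $D\mapsto D(\phi)$ respects products and complex conjugation. The exponent of $p$ in $\omega_k(p^\kappa)$ is the pairing of the highest weight $\kappa$ with the $k$th fundamental weight. Every constituent of $S_\kappa S_{\kappa'}$ is dominated by $\kappa+\kappa'$, and every constituent of $\tr X^l$ by $l$ times the highest weight of $\tr X$. Hence
\begin{equation}\label{submult}
M_k(DD')\le M_k(D)M_k(D'),\qquad M_k(\tr X_p^l)\le p^l.
\end{equation}
Also $\omega_k(m)\ge(m_1\cdots m_{n-1})^{1/n}$. So the indices in Theorem \ref{general} satisfy
\begin{equation}\label{crude}
m_1\cdots m_{n-1}\le t^{n^3}.
\end{equation}
Directly from the definition,
\begin{equation}\label{density}
\log\frac{d\mu_p}{dX}=\frac{|\tr X_p|^2-1}p+O(p^{-2}).
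\end{equation}

\subsection*{Whittaker functions}
Let $G$, $\Gamma$, $K$ be $SL(n,\R)$, $SL(n,\Z)$, $SO(n)$, each taken modulo the centre of $SL(n,\R)$. Let $U$ be the upper unipotent group and $\mathsf A$ the positive diagonal group. For $a\in\mathsf A$ put $y_i=a_{ii}/a_{i+1,i+1}$ and
\[
\delta(a)=\prod y_i^{i(n-i)},\qquad \varpi(a)=\prod y_i^{\,i}.
\]
Define $a_m,a_t\in\mathsf A$ by $y_i=m_i$ and by $y_i=t$ respectively. Let $\psi(u)=e^{2\pi i\sum u_{l,l+1}}$ and $\psi_m(u)=\psi(a_mua_m^{-1})$, and define $\psi_t$ likewise.

Let $\Phi$ be a Hecke eigenfunction on $\Gamma\backslash G$, cuspidal or not, with first Whittaker coefficient $W_\Phi$. Shintani's formula reads
\begin{equation}\label{shintani}
\int_{U(\Z)\backslash U}\Phi(ug)\overline{\psi_m(u)}\,du=S_m(\Phi)\,\delta(a_m)^{-1/2}W_\Phi(a_mg),
\end{equation}
where $S_m$ is evaluated at the Satake parameters of $\Phi$. Reversing the order of the indices, as some authors do, conjugates $S_m$ and affects none of our statements.

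For $\mu\in i\fa^*$ let $W_\mu$ be Jacquet's integral of the unit spherical vector in the principal series $I(\mu)$. With $\Gamma_\R(s)=\pi^{-s/2}\Gamma(s/2)$, Stade's formula \cite{St} states that for $s\ge1$
\begin{equation}\label{stade}
\int_{\mathsf A}|W_\mu|^2\varpi^s\delta^{-1}da=c(s)\prod_{i<l}\Big|\frac{\Gamma_\R(s+\mu_i-\mu_l)}{\Gamma_\R(1+\mu_i-\mu_l)}\Big|^2,\qquad c(s)>0.
\end{equation}
We scale each cusp form $\phi$ so that $\int|W_\phi|^2\varpi\delta^{-1}da=c(1)$, with $W_\phi=W_{\mu_\phi}$ if $\mu_\phi\in i\fa^*$. The Rankin--Selberg method \cite[Chapter 12]{Go} then gives
\begin{equation}\label{norm}
\|\phi\|^2\asymp\cL_\phi:=\operatorname*{Res}_{s=1}L(s,\phi\times\tilde\phi).
\end{equation}

A \emph{test function} is a smooth function $F$ on $G$, compactly supported modulo $U$, with $F(ug)=\psi(u)F(g)$. Inner products with test functions are taken over $U\backslash G$. For right $K$-invariant test functions we have the Whittaker--Plancherel formula \cite[Chapter 15]{Wa}, \cite{GK}:
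\begin{equation}\label{planch}
\langle F,F'\rangle=\int_{i\fa^*}\langle F,W_\mu\rangle\langle W_\mu,F'\rangle\beta(\mu)\,d\mu.
\end{equation}
Here $\beta(\mu)$ is a positive constant times $\prod_{i<l}|\mu_i-\mu_l|\tanh(\pi|\mu_i-\mu_l|/2)$.

Let $\Omega_t=\{a\in\mathsf A:t/C_\theta\le y_i\le C_\theta t\text{ for all }i\}$, and put
\[
J(\mu)=\int_{\Omega_t}|W_\mu|^2\delta^{-1}da,\qquad J_\phi=\int_{\Omega_t}|W_\phi|^2\delta^{-1}da.
\]
Like Brumley and Templier \cite{BrT}, we use \eqref{stade} to locate the mass of $W_\mu$.

\begin{lemma}\label{mass}
We always have $J(\mu),J_\phi\ll t^{-d_0}$. If $C_\theta$ is large enough, then $J(\mu)\gg t^{-d_0}$ whenever $\|\mu\|\le2t$ and $|\mu_i-\mu_l|\ge\theta t/2$ for $i\neq l$.
\end{lemma}

\begin{proof}
The upper bounds hold because $\varpi\asymp t^{d_0}$ on $\Omega_t$. For the lower bound put $w=\delta^{-1/2}W_\mu$, and consider the probability measure $c(1)^{-1}|w|^2\varpi\,da$. By \eqref{stade} with $s=2,3$ and Stirling's formula, the first two moments of $\varpi$ are $\asymp t^{d_0}$ and $\asymp t^{2d_0}$. Hence $\varpi\gg t^{d_0}$ with probability $\gg1$.

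The Laplace equation for $W_\mu$ is $(-\Delta+8\pi^2\sum y_i^2)w=\|\mu\|^2w$, where $\Delta$ is the Euclidean Laplacian in $\log a$. Multiply by $\bar w\chi^2$, with $\chi$ real and compactly supported, and integrate by parts. After dropping the term $\int|\nabla(\chi w)|^2$, we get
\[
8\pi^2\int\sum y_i^2\,|w|^2\chi^2\le\int\big(\|\mu\|^2\chi^2+|\nabla\chi|^2\big)|w|^2.
\]
Take $\chi$ to be $\varpi^{1/2}$ times cutoffs of bounded gradient that increase to $1$. It follows that $\sum y_i^2$ has mean $O(t^2)$. So with probability $\gg1$ we have both $\varpi\gg t^{d_0}$ and $y_i\ll t$ for all $i$. These conditions force $y_i\asymp t$ for all $i$.
\end{proof}

\subsection*{Poincar\'e series}
For a test function $F$ and a Hecke polynomial $D=\sum z_mS_m$, put $F_m(g)=\delta(a_m)^{-1/2}F(a_mg)$ and
\[
\Psi(D,F)(g)=\sum_m\bar z_m\sum_{\gamma\in U(\Z)\backslash\Gamma}F_m(\gamma g).
\]
This function has compact support on $\Gamma\backslash G$. The map $F\mapsto F_m$ preserves inner products, so unfolding and \eqref{shintani} give
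\begin{equation}\label{unfold}
\langle\Phi,\Psi(D,F)\rangle=D(\Phi)\langle W_\Phi,F\rangle.
\end{equation}
As in \cite{Bl,Ja}, we arrange that no Kloosterman term occurs.

\begin{lemma}\label{orth}
Let $\cB\subset G$ be compact, and let $\Delta_k$ be the largest absolute value of the lower left $k\times k$ minor on $\cB\cB^{-1}$. Suppose that $F,F'$ are supported in $Ua_t\cB$ and that
\[
\Delta_kM_{n-k}(D)M_k(D')<t^{k(n-k)}\qquad(1\le k<n).
\]
Then $\langle\Psi(D,F),\Psi(D',F')\rangle=\langle D',D\rangle\langle F,F'\rangle$.
\end{lemma}

\begin{proof}
We may take $D=S_m$ and $D'=S_{m'}$. With $U_\gamma=U\cap\gamma^{-1}U\gamma$, the inner product unfolds to
\[
\sum_{\gamma\in U(\Z)\backslash\Gamma/U(\Z)}\int_{U_\gamma(\Z)\backslash G}F_m(\gamma g)\overline{F'_{m'}(g)}\,dg.
\]
Consider a nonzero term. Integration over $U_\gamma(\Z)\backslash U_\gamma$ shows that $\psi_m(\gamma u\gamma^{-1})=\psi_{m'}(u)$ on $U_\gamma$. Let $w$ be the permutation indexing the Bruhat cell of $\gamma$. On the simple root subgroups, this identity shows that $w(i+1)>w(i)$ implies $w(i+1)=w(i)+1$. Thus $w$ is block antidiagonal with identity blocks, as observed by Friedberg.

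If $w\ne1$, some lower left minor of $\gamma$, of size $k<n$, is therefore a nonzero integer. On the other hand, the support condition gives
\[
a_t^{-1}a_m\gamma a_{m'}^{-1}a_t\in U\cB\cB^{-1}U.
\]
The lower left minors are invariant under $U$ on both sides. Hence
\[
\frac{t^{k(n-k)}}{\omega_{n-k}(m)\omega_k(m')}\le\Delta_k,
\]
contrary to the hypothesis. So $w=1$, and we may take $\gamma$ diagonal with entries $\pm1$. The identity of characters then forces $m=m'$ and $\gamma=1$ in $\Gamma$. This term equals $\langle F,F'\rangle$.
\end{proof}

For $f\in C_c^\infty(G)$ and $a\in\mathsf A$ we use the test function
\[
F_{f,a}(g)=\int_U\overline{\psi(u)}f(a^{-1}ug)\,du.
\]
It is supported in $Ua\operatorname{supp}f$, and for any Whittaker function $W$,
\begin{equation}\label{pair}
\langle W,F_{f,a}\rangle=\int_GW(ag)\overline{f(g)}\,dg.
\end{equation}
Let $h$ be a symmetric Paley--Wiener function on $\fa^*_{\mathbb C}$. By the spherical Paley--Wiener theorem there is a bi-$K$-invariant $f$ for which \eqref{pair} equals $h(\mu)W(a)$ for every spherical $W$ with parameter $\mu$. Its support is bounded in terms of the exponential type of $h$. We denote the resulting test function by $F^{h,a}$.

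\section{Proof of Theorems \ref{main} and \ref{general}}

We first prove a weighted version and then remove the weights.

\begin{proposition}\label{harm}
There is $c=c(n,\theta)>0$ with the following properties.

{\rm(a)} If $N_k(D)\le ct^{k(n-k)}$ for $1\le k\le n/2$, then
\[
\sum_{\phi\in\cH(\nu)}|D(\phi)|^2/\cL_\phi\asymp t^{d_0}\|D\|^2.
\]

{\rm(b)} If $N_k(D)\le ct^{k(n-k+1)}$ for $1\le k\le n/2$, then
\[
\sum_{\phi\in\cH_t}|D(\phi)|^2/\cL_\phi\ll t^d\|D\|^2.
\]
\end{proposition}

\begin{proof}[Proof of {\rm(a)}]
Fix a Paley--Wiener function $h$ that is nonnegative on $i\fa^*$ and has $h(0)=1$. For $\xi\in i\fa^*$ put
\[
h_\xi(\mu)=\sum_{w\in\mathfrak S_n}h(\eta(w\mu-\xi)),
\]
where $\eta=\eta(n)$ is small. If $\|\mu-\xi\|\le n$, the term $w=1$ is $1+O(\eta)$ and the other terms have real part $\ge-O(\eta)$. So $|h_\xi(\mu)|\ge1/2$ there. For bounded $\re\mu$, the function $h_\xi$ decays rapidly away from $\mathfrak S_n\xi$, uniformly in $\xi$.

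For $a\in\Omega_t$, Lemma \ref{orth} applies to $\Psi(D,F^{h_\xi,a})$ with a fixed set $\cB$. Apply Bessel's inequality to this function, use \eqref{norm}--\eqref{unfold}, and integrate against $\delta^{-1}da$ over $\Omega_t$. By Lemma \ref{mass},
\begin{equation}\label{local}
\sum_{\|\mu_\phi-\xi\|\le n}\frac{J_\phi|D(\phi)|^2}{\cL_\phi}\ll\|D\|^2\int_{i\fa^*}|h_\xi|^2J\beta\,d\mu\ll\Big(1+\frac{\|\xi\|}t\Big)^{d_0}\|D\|^2.
\end{equation}
Forms that are not tempered at infinity are included here. Since $J_\phi\gg t^{-d_0}$ on $\cH(\nu)$, covering the window by such balls gives the upper bound.

For the lower bound we use the device of Lindenstrauss and Venkatesh \cite{LV} for producing cuspidal functions. Let $x_1,\dots,x_n$ be the eigenvalues of $X_2$, and put
\[
\Xi(\mu,X_2)=\prod_{I,I'}\Big(\prod_{i\in I}x_i-2^{\sum_{i\in I'}\mu_i}\Big)=\sum_\rho q_\rho(\mu)D_\rho(X_2).
\]
Here $I,I'$ run over the nonempty proper subsets of $\{1,\dots,n\}$. In the finite sum on the right, the $q_\rho$ are symmetric exponential polynomials and the $D_\rho$ are Hecke polynomials. Define
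\[
\Psi_a=\sum_\rho\Psi(DD_\rho,F^{h_\nu q_\rho,a}).
\]
By \eqref{unfold}, every spherical automorphic eigenform $\Phi$ satisfies
\[
\langle\Phi,\Psi_a\rangle=\Xi(\mu_\Phi,\alpha_\Phi(2))\,D(\Phi)h_\nu(\mu_\Phi)W_\Phi(a).
\]

Suppose that $\Phi$ is an Eisenstein series or a residual form. Its cuspidal support contains a representation of some $GL(r)$, $r<n$, that is unramified at all primes. The central character of this representation is $|\cdot|^s$ for some $s$. Comparing its components at $2$ and at $\infty$ shows that a factor of $\Xi$ vanishes. Both sign conventions are covered, since $I'$ may be replaced by its complement. By Langlands' spectral decomposition, $\Psi_a$ is cuspidal.

Compute $\|\Psi_a\|^2$ once by Parseval's identity and once by Lemma \ref{orth} and \eqref{planch}, and integrate over $\Omega_t$. Since $\Xi(\mu_\phi,\alpha_\phi(2))\ll1$, we obtain
\begin{equation}\label{parseval}
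\sum_\phi|h_\nu(\mu_\phi)|^2\frac{J_\phi|D(\phi)|^2}{\cL_\phi}\gg\int_{\mathcal X}|D|^2\int_{i\fa^*}|\Xi h_\nu|^2J\beta\,d\mu\,dX.
\end{equation}
On $\|\mu-\nu\|\le1$ we have $|h_\nu|^2J\beta\gg1$. The integral of $|\Xi|^2$ over this ball is positive, because no factor of $\Xi$ vanishes identically in $\mu$. It is a continuous function of $X_2$ and $(2^{\nu_1},\dots,2^{\nu_n})$, which range over compact sets, so it is $\gg1$. Thus the right side of \eqref{parseval} is $\gg\|D\|^2$.

By \eqref{local} and the decay of $h_\nu$, the forms outside $\cH(\nu)$ contribute $O(\|D\|^2/r_0)$ to the left side. The constants in these two estimates do not depend on $r_0$. We fix $r_0$ large and use $J_\phi\ll t^{-d_0}$.
\end{proof}

\begin{proof}[Proof of {\rm(b)}]
We replace the spherical vector by a localized one, in the spirit of \cite{NV}. Fix $\varphi\in C_c^\infty(U)$ with $\int\varphi=1$, and let $w_0$ be the long Weyl element. For $\phi\in\cH_t$ let $v\in I(\mu_\phi)$ be the vector supported in the open Bruhat cell with $v(w_0u)=\varphi(u)\psi_t(u)$. Then $\|v\|\asymp1$.

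Let $\Phi$ be the image of $v$ under the embedding $I(\mu_\phi)\to L^2(\Gamma\backslash G)$ that sends the unit spherical vector to $\phi$. The functions $\Phi$ attached to different $\phi$ are orthogonal, and $\|\Phi\|^2\asymp\cL_\phi$. The function $W_\Phi$ is Jacquet's integral of $v$. A change of variables gives, for $g$ near $1$,
\[
W_\Phi(a_tg)=\lambda\,\delta(a_t)^{1/2}\int_Uv(w_0ug)\overline{\psi_t(u)}\,du,
\]
where $|\lambda|=1$ and $\lambda$ does not depend on $g$.

Let $\cB$ be the ball of radius $\eta/t$ about $1$, with $\eta$ small, and let $g\in\cB$. The integrand is supported in a fixed compact set. There $w_0ug=bw_0u'$, with $b=1+O(\eta/t)$ upper triangular and $u'=u+O(\eta/t)$. As $\|\mu_\phi\|\le t$, this gives $v(w_0ug)=(\varphi(u)+O(\eta))\psi_t(u)$. So the integral is $1+O(\eta)$.

Choose $f\ge0$ supported in $\cB$ with $\int f=1$ and $f\ll t^{n^2-1}$, and put $F=F_{f,a_t}$. By \eqref{pair},
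\[
|\langle W_\Phi,F\rangle|^2\gg\delta(a_t),\qquad\|F\|^2\le\sup|F|\ll\delta(a_t)t^{n^2-1-d_0}=\delta(a_t)t^d.
\]
On $\cB\cB^{-1}$, at least $\min(k,n-k)$ rows of the lower left $k\times k$ block are $O(1/t)$. So $\Delta_k\ll t^{-\min(k,n-k)}$, and Lemma \ref{orth} applies. Bessel's inequality for $\Psi(D,F)$ and \eqref{unfold} finish the proof.
\end{proof}

\subsection*{Removal of the weights}
Define Hecke polynomials $c_r$ and $\Lambda_r$ by
\[
c_r=\sum_{m_0^nm_1^{n-1}\cdots m_{n-1}=r}|S_m|^2,\qquad\Lambda_{p^l}=|\tr X_p^l|^2\log p,
\]
and $\Lambda_r=0$ if $r$ is not a prime power. Cauchy's identity gives
\begin{equation}\label{cauchy}
Z(s):=\sum_r\frac{c_r}{r^s}=\exp\Big(\sum_{r\ge2}\frac{\Lambda_r}{r^s\log r}\Big).
\end{equation}
The value of $Z(s)$ at $\phi$ is $L(s,\phi\times\tilde\phi)$. Let $\eta=\eps/12$, and put
\[
V=\frac1{\log t}\sum_{r\le t^\eta}\frac{c_r}r,\qquad\Sigma=\sum_{t^\eta<p\le t^{2\eta}}\frac{|\tr X_p|^2}p.
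\]
Call a Hecke polynomial \emph{admissible} if it is a finite sum of terms $|E|^2$ with $M_k(E)\le t^{3\eta}$ for all $k$. Both $V$ and $V\Sigma$ are admissible. The next lemma bounds $\cL_\phi$ on both sides by polynomials, with no exceptional forms. The splitting by scales in its proof resembles that of Radziwi\l\l\ and Soundararajan \cite{RS}.

\begin{lemma}\label{weights}
{\rm(a)} On $\mathcal X$ we have $V\asymp\prod_{p\le t^{n^3}}d\mu_p/dX$.

{\rm(b)} There is an admissible $V^+$ such that $V^+\le2V$ on $\mathcal X$ and $\cL_\phi\ll V^+(\phi)$ for all $\phi\in\cH_{2t}$.

{\rm(c)} For fixed $\tau>0$ and all $\phi\in\cH_{2t}$, we have $\cL_\phi\ge c_\tau V(\phi)(\Sigma(\phi)-\tau)$ with a constant $c_\tau>0$.
\end{lemma}

\begin{proof}
Put
\[
g_y=\sum_{r\le y}\frac{\Lambda_r}r,\qquad Z_y=\exp\Big(\sum_{2\le r\le y}\frac{\Lambda_r}{r\log r}\Big).
\]
At a form $\phi$ or at a point of $\mathcal X$, we can expand $Z_y=\sum c_{r,y}/r$ with $0\le c_{r,y}\le c_r$. Moreover $\sum c_{r,y}(\log r)/r=g_yZ_y$. By Markov's inequality,
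\begin{equation}\label{markov}
Z_y\le2V\log t\qquad\text{whenever }2g_y\le\eta\log t.
\end{equation}

(a) On $\mathcal X$ we have $g_y\le C_0\log y$ for $y>1$, with $C_0=C_0(n)\ge1$. So $V\log t$ lies between $\frac12Z_{t^{\eta/(2C_0)}}$ and $Z_{t^\eta}$. Now use \eqref{density} and Mertens' theorem.

(b) Evaluate all quantities at $\phi$. The Hadamard factorization and Stirling's formula give, as in \cite{ST},
\begin{equation}\label{hadamard}
\sum_r\frac{\Lambda_r}{r^s}=-\frac{Z'}Z(s)\le\frac1{s-1}+O(\log t)\qquad(1<s\le2).
\end{equation}
Integrating from $1$ to $s_1=1+1/\log t$ yields $\cL_\phi\ll Z(s_1)/\log t$. We bound the terms $r>y$ of $\log Z(s_1)$ by \eqref{hadamard}, and get
\begin{equation}\label{scale}
\cL_\phi\ll\frac{Z_y}{\log t}\exp\Big(\frac{C_1\log t}{\log y}\Big)\qquad(y>1).
\end{equation}

Let $H=2C_0e^{2C_1/\eta}$ and $y_i=(3/2)^{2^i}$. Let $I$ be maximal with $y_I\le t^{\eta/(2H)}$, and put $e_i=\lceil\eta\log t/\log y_i\rceil$. Define
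\[
V^+=V\Big\{1+\sum_{i=1}^I\Big(\frac{g_{y_i}}{2C_0\log y_i}\Big)^{e_i}\Big\}.
\]
Since $y_i^{e_i}\le t^{2\eta}$, this polynomial is admissible by \eqref{submult}. The $e_i$ are distinct positive integers, so $V^+\le V(1+\sum2^{-e_i})\le2V$ on $\mathcal X$.

Given $\phi$, let $i\le I$ be maximal with $g_{y_i}\le H\log y_i$. Such an index exists, because $g_{y_0}=0$. By \eqref{markov} and \eqref{scale},
\[
\cL_\phi\ll V\exp(C_1\log t/\log y_i).
\]
If $i=I$, the exponential is bounded. If $i<I$, then $g_{y_{i+1}}>H\log y_{i+1}$, and
\[
\exp\Big(\frac{C_1\log t}{\log y_i}\Big)\le\big(e^{2C_1/\eta}\big)^{e_{i+1}}\le\Big(\frac{g_{y_{i+1}}}{2C_0\log y_{i+1}}\Big)^{e_{i+1}}.
\]
In both cases $\cL_\phi\ll V^+(\phi)$.

(c) We may assume that $\Sigma(\phi)\ge\tau$. By convexity, $Z(s)\ll(t+|s|)^{C_2}$ on $\re s=1/2$. Put $q=\lceil(2C_2+3)/\eta\rceil$, $x_1=t^{2C_2+2}$ and $x_2=t^{(2q+1)\eta}$. Move the integral of $Z(1+s)\Gamma(s)(x_2^s-x_1^s)$ to $\re s=-1/2$. This gives
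\[
\sum_r\frac{c_r}r\big(e^{-r/x_2}-e^{-r/x_1}\big)=\cL_\phi\log(x_2/x_1)+O(1/t).
\]
All terms are nonnegative. Keep those with $r=r'p_1\cdots p_q$, where $r'\le t^\eta<p_i\le t^{2\eta}$. They lie in $[2x_1,x_2]$, so by \eqref{cauchy} they contribute $\gg(V\log t)\Sigma^q/q!$. As $V\log t\ge1$, the error term is negligible. Hence $\cL_\phi\gg V\Sigma^q\gg_\tau V\Sigma$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}\,{\rm(i), (ii)}]
By \eqref{crude} and Lemma \ref{weights}(a),
\[
\mathcal I:=\int_{\mathcal X}|D|^2V\,dX\asymp\E|D|^2.
\]
Proposition \ref{harm} applies to $DE$ for every term $|E|^2$ of an admissible polynomial. Let $T=t^{d_0}$ for a window and $T=t^d$ for $\cH_t$. Lemma \ref{weights}(b) gives, in the ranges claimed,
\[
\sum_{\phi\in\cF}|D(\phi)|^2\ll\sum_{\phi\in\cF}\frac{|D(\phi)|^2V^+(\phi)}{\cL_\phi}\ll T\int_{\mathcal X}|D|^2V^+dX\le2T\mathcal I.
\]

For the lower bound we first show that
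\begin{equation}\label{bias}
\int_{\mathcal X}|D|^2V\Sigma\,dX\ge\mathcal I/8.
\end{equation}
Let $E=DS_m$, where $|S_m|^2$ occurs in $V$. Let $E_p$ be the part of the expansion of $E$ whose indices involve the prime $p$. By \eqref{crude}, each index involves $O(1)$ primes $p>t^\eta$. Hence $\sum_{p>t^\eta}\|E_p\|^2\ll\|E\|^2$. Since $E-E_p$ does not depend on $X_p$, and $\|\tr X_p\|=1$,
\[
\|E\tr X_p\|\ge\|E-E_p\|-n\|E_p\|\ge\tfrac12\|E\|
\]
for all but $O(1)$ of these primes. The sum of $1/p$ over $t^\eta<p\le t^{2\eta}$ tends to $\log2$, and \eqref{bias} follows.

Now use Lemma \ref{weights}(c). Apply the lower bound of Proposition \ref{harm}(a) to the terms of $|D|^2V\Sigma$, and the upper bound to those of $|D|^2V$. We get
\[
\sum_{\phi\in\cH(\nu)}|D(\phi)|^2\ge c_\tau(c_3-C_3\tau)t^{d_0}\mathcal I,
\]
with $c_3,C_3>0$ independent of $\tau$. Take $\tau=c_3/(2C_3)$. For a suitable $\theta=\theta(n)$, the set $\cH_t$ contains $\gg t^{n-1}$ disjoint windows. So $\sum_{\cF}|D(\phi)|^2\asymp T\,\E|D|^2$ for both families. The case $D=1$ gives $|\cF|\asymp T$.
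\end{proof}

\begin{proof}[Proof of Theorem \ref{general}\,{\rm(iii)}]
Write $L(s,\phi)=\gamma_\phi(s)L(1-s,\tilde\phi)$. We choose the sign of $\mu_\phi$ so that the gamma factors involve $s+\mu_{\phi,i}$. Put $Y=t^\eps$, $N=t^{n-1}Y$ and $s_0=\frac12-\nu_1+iY$. For bounded $\re s$ and $|\im(s-s_0)|\le Y^{2/3}$, Stirling's formula gives
\[
\frac{\gamma_\phi'}{\gamma_\phi}(s)=-\sum_i\log\frac{|\im(s+\mu_{\phi,i})|}{2\pi}+O(1/Y)\qquad(\phi\in\cH(\nu)).
\]
Fix $\phi_0\in\cH(\nu)$. In this region $|\gamma_{\phi_0}(s)|\asymp N^{1/2-\re s}$, and $\gamma_\phi/\gamma_{\phi_0}=\lambda_\phi+O(Y^{-1/3})$ with a constant $\lambda_\phi$ of modulus $1$. Consider
\[
I_\phi=\int_{s_0-iY^{2/3}}^{s_0+iY^{2/3}}\frac{L(s,\phi)}{\gamma_{\phi_0}(s)}e^{(s-s_0)^2/Y}ds.
\]
A bounded horizontal shift of the segment changes it by less than any fixed negative power of $t$. Shift so far to the left that $|L(1-s,\tilde\phi)-1|\le1/2$. This shows that $|I_\phi|\gg\sqrt Y$.

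Next shift to the right and expand the Dirichlet series. The terms with $m>NY$ are negligible, and so are those with $m<N/Y$ after a shift to the left. Move the other terms back to the critical line. We obtain $I_\phi=D(\phi)+o(1)$, where $D$ is supported on $(m,1,\dots,1)$ with $N/Y\le m\le NY$ and has coefficients
\[
\int m^{-s}\gamma_{\phi_0}(s)^{-1}e^{(s-s_0)^2/Y}ds.
\]
Since $N/Y\ge Y$, the dual form of the mean value theorem for Dirichlet polynomials, applied on dyadic ranges, gives $\|D\|^2\ll\sqrt Y\log t$. By \eqref{density}, $\E|D|^2\ll\sqrt Y(\log t)^{O(1)}$. But $|D(\phi)|^2\gg Y$ for every $\phi\in\cH(\nu)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main} and Corollary \ref{cor}]
Take $D=(\sum_{p\le Q}b_pS_\kappa(X_p))^j$. For $k\le n/2$ we have
\[
\min(i,k)+\min(i,n-k)-i=\min(i,k,n-i).
\]
So \eqref{submult} gives $N_k(D)\le Q^{j\|\kappa\|_k}$, and Theorem \ref{main} follows from Theorem \ref{general}.

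For the corollary, enlarge $\cH_t$ to $\cH_{t'}$ with $t'=\max(t,Q^{(1+\eps)j/\sigma^+(\kappa)})$. We have $|S_\kappa(X_p)|\le d_\kappa$, and $\E S_\kappa(X_p)\ll_n1/p$ by \eqref{density}. By symmetrization and Khintchine's inequality, the $L^{2j}$-norm of $\sum_{P<p\le Q}b_pS_\kappa(X_p)/p$ is $\ll_nd_\kappa B\sqrt{j/(P\log P)}$. Trivially it is also $\ll d_\kappa B/\log P$.
\end{proof}

\section{Proof of Theorem \ref{signs}}

Both applications use Soundararajan's resonance method \cite{So}. Let $R=\sum z_mS_m$ involve only primes $p\le\log t$. Suppose that, for a fixed $\eps>0$,
\begin{equation}\label{res}
\|R\|\asymp1,\qquad N_k(R)\le t^{k(n-k)-\eps},\qquad\sum|z_m|S_m(\mathbf 1)\le e^{O(\log t/\log_2t)},
\end{equation}
where $\mathbf 1$ is the identity of $\mathcal X$. Let $\mathbf P$ be the probability measure on $\cF$ proportional to $|R(\phi)|^2$, with expectation $\mathbf E$. Put $\E_R(E)=\E(|R|^2E)/\E|R|^2$.

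\begin{lemma}\label{tilt}
{\rm(a)} If $M_k(E)\le t^{\eps/4}$ for all $k$, then $\mathbf E|E(\phi)|^2\ll\E_R|E|^2$.

{\rm(b)} For every $\mathcal E\subset\cF$ we have $\mathbf P(\mathcal E)\le e^{C\log t/\log_2t}|\mathcal E|/|\cF|+o(1)$.
\end{lemma}

\begin{proof}
Part (a) is \eqref{frame} applied to $RE$ and to $R$.

For (b), let $\rho_p=\max_i|\alpha_{\phi,i}(p)|$ and $q=\lfloor(\log t)^{3/4}\rfloor$. Newton's identities give $\rho_p^q\ll1+\sum_{l\le n}|\tr\alpha_\phi(p)^{ql}|$. So $\mathbf E\rho_p^{2q}\ll1$ for $p\le\log t$, by (a). Outside a set of probability $o(1)$, we therefore have $\log\rho_p\le(\log t)^{-1/2}$ for all these primes.

Schur polynomials have nonnegative coefficients, and by \eqref{crude} each $S_m$ in $R$ has total degree $O(\log t)$. Hence the remaining forms satisfy
\[
|R(\phi)|\le e^{O(\sqrt{\log t})}\sum|z_m|S_m(\mathbf 1)\le e^{O(\log t/\log_2t)}.
\]
Finally, $\sum_\cF|R(\phi)|^2\gg|\cF|(\log_2t)^{-O(1)}$ by \eqref{frame} and \eqref{density}.
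\end{proof}

We now prove Theorem \ref{signs}; constants may depend on $\kappa$. The function $\re S_\kappa$ is nonzero and has Haar mean zero. So for some $\tau>0$ there are smooth class functions $f_\pm=\sum_\xi z_\pm(\xi)S_\xi$ of norm $1$, supported where $\pm\re S_\kappa\ge\tau$. Their coefficients decay rapidly in $|\xi|=\sum\xi_i$.

Let $y=c\log t$ and $f=\prod_{p\le y}f_{\eps_p}(X_p)$. Let $R$ be the part of the expansion of $f$ with
\[
\sum_{p\le y}|\xi(p)|\le C_4\pi(y),\qquad C_4=1+\max_\pm\sum_\xi|z_\pm(\xi)|^2|\xi|.
\]
The squared coefficients of $f$ define a probability distribution. Under it the $|\xi(p)|$ are independent and have bounded moments of every order. The quantity $\|f-R\|^2$ is at most the probability that their sum exceeds its mean by $\pi(y)$. By the Marcinkiewicz--Zygmund inequality, $\|f-R\|\ll_Ay^{-A}$ for every $A$. Also $N_k(R)\le y^{O(\pi(y))}=e^{O(y)}$ and $\sum|z_m|S_m(\mathbf 1)\le e^{O(\pi(y))}$. So \eqref{res} holds when $c$ is small.

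For $p\le y$ put
\[
E_p=\big(1-\eps_p\re S_\kappa(X_p)/d_\kappa\big)^q,\qquad q=\lceil2d_\kappa\tau^{-1}\log y\rceil.
\]
Then $|E_p|\le y^{-2}$ on the support of $f$, and $|E_p|\le2^q=y^{O(1)}$ on $\mathcal X$. Hence $\|RE_p\|\ll y^{-2}$, and $\E_R|E_p|^2\ll y^{-3}$ by \eqref{density}. On the other hand, $|E_p(\phi)|\ge1$ whenever $\eps_p\re A_\phi(p^\kappa)\le0$. By Lemma \ref{tilt}(a), some sign is wrong with probability $O(y^{-2})$. Lemma \ref{tilt}(b), applied to the set of forms with all signs correct, completes the proof.

\section{Proof of Theorem \ref{extreme}}

We build the resonator from the quantum dimensions of $SU(n)$, familiar from the Verlinde algebra. For an integer $s\ge1$ let $\ell=n(s+1)$. Let $x_s\in SU(n)$ have eigenvalues $e^{\pi i(n+1-2l)/\ell}$, $1\le l\le n$, and put
\[
R_s(X)=\sum_{|\kappa|\le ns}S_\kappa(x_s)S_\kappa(X).
\]
If $\lambda$ is the partition attached to $\kappa$, so that $\lambda_1-\lambda_n=|\kappa|$, then Weyl's formula gives
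\[
S_\kappa(x_s)=\prod_{i<l}\frac{\sin(\pi(\lambda_i-\lambda_l+l-i)/\ell)}{\sin(\pi(l-i)/\ell)}.
\]
This is real, and it vanishes when $|\kappa|=ns+1$. By Pieri's rule, $(\tr X)S_\kappa$ is a sum of characters $S_{\kappa'}$ with $|\kappa'|\le|\kappa|+1$. Hence $\langle(\tr X)S_\kappa,R_s\rangle=(\tr x_s)S_\kappa(x_s)$ for $|\kappa|\le ns$. Therefore
\begin{equation}\label{perron}
\frac{\int|R_s|^2\tr X\,dX}{\|R_s\|^2}=\tr x_s=n(1-u_s),
\end{equation}
where
\[
0\le u_s\le1-\frac{\sin(\pi/(s+1))}{\pi/(s+1)}\le\frac{\pi^2}{6(s+1)^2}.
\]
We need the numerical bound
\begin{equation}\label{num}
\sum_{s\ge1}u_s\log(1+1/s)<0.4.
\end{equation}
Indeed, the first five terms total less than $0.3734$, and the others total at most $\frac{\pi^2}6(\log\frac65-\frac16)<0.0258$.

Fix the sign and write $\zeta=\zeta^\pm$. Put
\[
y=0.303\log t,\qquad s_p=\lfloor\sqrt{y/p}\rfloor,\qquad R=\prod_{p\le y}\frac{R_{s_p}(\bar\zeta X_p)}{\|R_{s_p}\|}.
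\]
The prime number theorem gives $\sum_{p\le y}s_p\log p\sim\pi^2y/6$. Since $\min(i,k)-ik/n\le k(n-k)/n$,
\[
N_k(R)\le\exp\Big(2k(n-k)\sum_{p\le y}s_p\log p\Big)\le t^{0.998k(n-k)}.
\]
Also $\sum|z_m|S_m(\mathbf 1)\le\prod_{p\le y}(2s_p)^{O(1)}=e^{O(y/\log y)}$. So \eqref{res} holds.

Next we shorten the Euler product. Thorner and Zaman \cite[Theorem 1.2]{TZ} show that the cuspidal $L$-functions on $GL(n)$ of analytic conductor at most $\mathcal C$ have in total $O((\mathcal CT)^{10^7n^4(1-\sigma)})$ zeros with $\re s\ge\sigma$ and $|\im s|\le T$. Hence there is $\eta=\eta(n)\in(0,1/2)$ such that, for all but $O(t^{1/2})$ forms in $\cF$, the function $L(s,\phi)$ has no zero in $\re s\ge1-\eta$, $|\im s|\le t$. Since $|\cF|\gg t$, the exceptions have probability $o(1)$ by Lemma \ref{tilt}(b).

For the other forms, convexity and the Borel--Carath\'eodory theorem give $\log L(s,\phi)\ll\log t$ in $\re s\ge1-\eta/2$, $|\im s|\le t/2$. Put $x=(\log t)^{4/\eta}$, and move the integral of $\log L(1+s,\phi)\Gamma(s)x^s$ to $\re s=-\eta/2$ within this region. We get
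\begin{equation}\label{short}
\log|L(1,\phi)|=E(\phi)+O\Big(\frac1{\log t}\Big),\qquad E=\re\sum_{p^l\le x^2}\frac{\tr X_p^l}{lp^l}e^{-p^l/x}.
\end{equation}

Under $\E_R$ the $X_p$ are independent. The primes $p>y$ contribute $O(1/y)$ to both the mean and the variance of $E$. The contribution of a prime $p\le y$ to $E$ is
\[
-n\log\Big|1-\frac\zeta p\Big|+\frac{\re(\tr X_p-n\zeta)}p+O\Big(\frac{|X_p-\zeta|}{p^2}+x^{-1/2}\Big),
\]
where $|X-\zeta|^2=2(n-\re\bar\zeta\tr X)$ is the squared Hilbert--Schmidt norm. By \eqref{perron} and \eqref{density},
\[
\E_R|X_p-\zeta|^2\ll s_p^{-2},\qquad\E_R(\tr X_p-n\zeta)=-n\zeta u_{s_p}+O\Big(\frac1{ps_p}\Big).
\]
So the variance of $E$ is $O((\log_2y)/y)$. By the prime number theorem,
\[
\pm\frac{\E_R(E)}{A_n^\pm}=\log(B_n^\pm\log y)-\sum_{p\le y}\frac{u_{s_p}}p+o\Big(\frac1{\log y}\Big).
\]

The primes $p\le\sqrt y$ contribute $O(y^{-1/2})$ to the last sum. Group the other primes according to the value of $s_p$. Dominated convergence and \eqref{num} give
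\[
\sum_{p\le y}\frac{u_{s_p}}p=\frac{2+o(1)}{\log y}\sum_{s\ge1}u_s\log\Big(1+\frac1s\Big)<\frac{0.8}{\log y}.
\]
By Lemma \ref{tilt}(a) and Chebyshev's inequality, $|E(\phi)-\E_R(E)|\le y^{-1/4}$ with probability $1-o(1)$. In view of \eqref{short}, the inequality
\[
|L(1,\phi)|^{\pm1}\ge\big(B_n^\pm(\log y-0.801)\big)^{A_n^\pm}
\]
holds with probability $1-o(1)$. Since $\log y>\log_2t-1.195$, Theorem \ref{extreme} follows from Lemma \ref{tilt}(b).

\end{document}
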